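\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\newtheorem{exa}[theo]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tm}{\mathcal{T}_{\max}}
\newcommand{\Tz}{\mathcal{T}_0}
\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hh}{\mathcal{H}^1}
\DeclareMathOperator{\dive}{div}

\title[Transport equations associated to a Borel field]
{Transport equations associated to an arbitrary Borel field:
representation, traces and well-posedness}
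\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arlotti, Banasiak and Lods proved that, for a Lipschitz field
preserving a Radon measure, the domain of the maximal transport
operator consists of the functions which are absolutely continuous
along almost every characteristic. We remove both hypotheses. In
$L^p$, $1<p<\infty$, this description holds for every Borel field and
every Radon measure. In $L^1$ it holds for every locally integrable
field, and it fails for a field in weak $L^1$. We also prove the
density of smooth functions in the $L^1$ domain when the divergence
is a function, give a necessary and sufficient condition for the
no-incoming problem to generate a semigroup, and extend the boundary
measures and Green's formula to rough fields on arbitrary open sets.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the transport equation
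\begin{subequations}\label{1}
\begin{equation}
\partial_t f(x,t)+F(x)\cdot\nabla_x f(x,t)=0
\qquad (x\in\Omega,\ t>0),
\end{equation}
with data prescribed on the incoming boundary $\Gamma_-$ and at the
initial time,
\begin{equation}
f_{|\Gamma_-}=u,\qquad f(\cdot,0)=f_0 .
\end{equation}
\end{subequations}
The problem is set in $L^p(\Omega,\mu)$, where $\mu$ is a Radon
measure.

Arlotti, Banasiak and Lods \cite{ABL} treated \eqref{1} when $F$ is
Lipschitz and its flow preserves $\mu$. They define the maximal
transport operator $\Tm=-F\cdot\nabla$ by duality with test-functions
that are regular in the direction of $F$ only. Their main result
\cite[Theorem 3.6]{ABL} says that $f$ lies in the domain of $\Tm$
exactly when it has a representative which is absolutely continuous,
with integrable derivative, along almost every characteristic.
Traces, the absorption semigroup and Green's formula follow from this
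representation.

We show that the representation requires neither regularity of $F$
nor any relation between $F$ and $\mu$. In particular it does not
require a flow. The characteristics through a point may branch, or may
not exist at all.

\subsection{General assumption and motivations}

Throughout, $\Omega$ is any open subset of $\R^N$, $\mu$ is any
positive Radon measure on $\Omega$, $F:\Omega\to\R^N$ is a Borel map,
$1\le p<\infty$, and $p'$ is the conjugate exponent. Lebesgue spaces
refer to $\mu$, and their elements are represented by real Borel
functions. The main theorem has a single hypothesis, which is void for
$p>1$.

\begin{hyp}\label{H1}
If $p=1$, then $F\in L^1_\loc(\Omega)$.
\end{hyp}

The theory of \cite{ABL} builds on \cite{Bar,BP}. It was carried over
to $L^p$ in \cite{AL}, still for Lipschitz fields and invariant
measures. Non-invariant measures are considered in \cite{TK}, the flow
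being given. For the Lebesgue measure, Sobolev and $BV$ fields are
covered by the renormalization theory of \cite{DL,Am}, and boundary
value problems on Lipschitz domains by \cite{Bo,CDS}. Signed measure
solutions for Osgood fields are treated in \cite{AB}. In all these
results the field has a well-defined flow.

For general divergence-free fields and the Lebesgue measure, it is
known that uniqueness, renormalization and approximation by smooth
functions are equivalent in suitable forms \cite{BC,GKPZ}. These
results do not describe the domain when the equivalent properties
fail. For a general pair $(F,\mu)$, conditions for $F\cdot\nabla$ to
be closable are given in \cite{ABM}.

\subsection{Presentation of the results}

Without a flow, characteristics cannot be labelled by their initial
points. We call a family of characteristics \emph{negligible} if one
function $\rho\in L^p$ is non-integrable along each of them, or
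infinite at an endpoint. This is Fuglede's notion \cite{Fu}, with the
endpoints counted as in \cite{Sa}. Our test-functions are the
nonnegative, compactly supported $\psi\in L^{p'}$ such that
$\dive(\psi F\mu)$ has a density in $L^{p'}$. In the setting of
\cite{ABL} these definitions give back the operator of that paper (see
the Appendix).

Our main result, Theorem \ref{main}, states that under Assumption
\ref{H1} \emph{the weak domain consists exactly of the functions that
are absolutely continuous along almost every characteristic.}
Assumption \ref{H1} cannot be removed, or even relaxed to weak $L^1$
(Example \ref{sharp}). We draw three consequences.

First, if $\dive(F\mu)$ has a density with respect to $\mu$, smooth
functions are dense in the $L^1$ domain (Theorem \ref{dense}). This
fails for every $p>1$, and it fails for a singular divergence.

Second, for $F\in L^p_\loc$, the operator with no incoming data
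generates a $C_0$-semigroup if and only if there is a backward flow
with bounded compression and characteristics are backward unique
outside a negligible family (Theorem \ref{gen}). If the divergence is
bounded above, uniqueness alone is necessary and sufficient. The same
argument shows that for a divergence-free $BV$ field there is an $L^1$
function whose integrability singles out the trajectories of the flow
among \emph{all} integral curves (Corollary \ref{BV}), although
integral curves may be non-unique for a set of initial points of
positive measure \cite{BCD}. The closest results we know are the
untangling of \cite{BB} and the theorem of \cite{ABRV} that the
trajectories of a unique generalized regular Lagrangian flow do not
branch. Those results compare the trajectories of the flow with each
other. Almost everywhere uniqueness for $W^{1,q}$ fields, $q>N$, is
proved in \cite{CC}.

Third, for divergence-free fields with this uniqueness property in
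both time directions and a growth bound, the boundary measures and
Green's formula of \cite{ABL} hold on every open set (Theorem
\ref{green}).

Several tools are borrowed. We use Smirnov's decomposition \cite{Sm}
in space-time, as in \cite{AB}. For $p>1$, Theorem \ref{main} follows
quickly from it and from the duality between modulus and plans of
\cite{ADS}. This duality fails for $p=1$ \cite{HKMM}, which is the
case of \cite{ABL}. There we use the Hahn--Banach theorem to produce
one-sided smooth approximations. Duality has been combined with
Smirnov's theorem to prove density results for the full gradient in
\cite{FLW,LP,AILP}, and Theorem \ref{main} may be viewed as a directed
counterpart of the equivalence of metric Sobolev spaces \cite{AILP}.
That a generator obeying the chain rule comes from a point flow is the
idea behind \cite{EL}.

\subsection{Plan of the paper}

Section 2 introduces negligible families and the integration along
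characteristics. Section 3 contains the representation theorem, the
density theorem and the examples showing that they are sharp. Section
4 deals with the absorption semigroup and Green's formula. The
Appendix compares our test-functions with other choices.

\section{Integration along the characteristics}

Assumption \ref{H1} is not used in this section.

\subsection{Characteristic curves}

\begin{defi}
A \emph{characteristic} is a locally absolutely continuous curve
$\gamma:I\to\Omega$, defined on an interval, such that
$\dot\gamma(t)=F(\gamma(t))$ for almost every $t$. A characteristic
$\gamma:(a,b]\to\Omega$, with $a>-\infty$, is \emph{incoming} if its
image is not relatively compact in $\Omega$.
\end{defi}

\begin{defi}
A \emph{gauge} is a Borel function $\rho:\Omega\to[0,\infty]$ with
$\int\rho^p\dd\mu<\infty$. A characteristic on a bounded interval $I$
is \emph{$\rho$-regular} if $\int_I\rho(\gamma(t))\dd t<\infty$ and
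$\rho(\gamma(t))<\infty$ at each endpoint $t$ of $I$ which belongs to
$I$. A property holds for \emph{almost every characteristic} if, for
some gauge $\rho$, it holds for all $\rho$-regular characteristics.
\end{defi}

We shall use the following rules freely.
\begin{enumerate}[(R1)]
\item Countably many properties which hold for almost every
characteristic hold simultaneously for almost every characteristic.
Take the gauge $\sum c_n\rho_n$ with small $c_n>0$.
\item If $\mu(Z)=0$, almost every characteristic spends no time in $Z$
and has no endpoint in $Z$. Take $\rho=\infty\cdot\one_Z$.
\item For characteristics on compact intervals, $\rho\in L^p_\loc$ may
be used as a gauge. Multiply it by a small positive continuous
function.
\item If $\rho$ is locally integrable along $\gamma$, the restriction
of $\gamma$ to $[s,t]$ is $\rho$-regular for almost all $s<t$.
\end{enumerate}
The map $\gamma\mapsto\int\phi(\gamma(t))\dd t$ is Borel on the space
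of continuous curves whenever $\phi\ge0$ is Borel. Hence being a
characteristic, and being $\rho$-regular, are Borel conditions.

\subsection{Superposition of characteristics}

Let $\psi$ and $\psi F$ belong to $L^1_\loc$. We write $D\psi=\theta$
if $\theta\in L^1_\loc$ and $\dive(\psi F\mu)=\theta\mu$, that is,
\[
\int\psi\,F\cdot\nabla\varphi\dd\mu=-\int\theta\varphi\dd\mu
\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
Thus $D1$, when it exists, is the divergence of $F$ with respect to
$\mu$. For smooth $\chi$ we have
$D(\chi\psi)=\chi D\psi+\psi F\cdot\nabla\chi$.

We recall \cite[Theorem C]{Sm}, in the form given in
\cite[Section 2]{AB}.

\begin{theo}[Smirnov]\label{smirnov}
Let $\eta$ be a finite positive measure on $\R^k$ and $W$ a Borel unit
vector field such that $\dive(W\eta)$ is a finite measure. There are a
measure $0\le\eta_0\le\eta$ with $\dive(W\eta_0)=0$, and a finite
measure $\pi$ on simple Lipschitz curves $\sigma:[0,1]\to\R^k$
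satisfying $\dot\sigma=|\dot\sigma|W(\sigma)$ almost everywhere, such
that
\[
\eta-\eta_0=\int\sigma_\#(|\dot\sigma|\dd s)\dd\pi,\qquad
|\dive(W\eta)|=\int(\delta_{\sigma(0)}+\delta_{\sigma(1)})\dd\pi .
\]
\end{theo}

\begin{propo}\label{super}
Let $\psi\in L^{p'}$ be nonnegative and compactly supported, with
$\psi F\in L^1$ and $D\psi\in L^1$. Let $T>0$ and $\lambda\in\R$.
There is a finite measure $\pi$ on characteristics
$\gamma:[a,b]\to\Omega$, where $0\le a<b\le T$ depend on $\gamma$,
with the following properties.
\begin{enumerate}[(i)]
\item For every Borel $\zeta\ge0$,
\[
\int\!\!\int_a^b\zeta(t,\gamma(t))\dd t\dd\pi
=\int_0^T\!\!\int\zeta(t,x)e^{-\lambda t}\psi(x)\dd\mu\dd t .
\]
\item The images of $\pi$ under $(a,\gamma(a))$ and $(b,\gamma(b))$
are, respectively,
\begin{gather*}
\delta_0\otimes\psi\mu+e^{-\lambda t}\dd t\otimes(D\psi-\lambda\psi)^+\mu,\\
\delta_T\otimes e^{-\lambda T}\psi\mu
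+e^{-\lambda t}\dd t\otimes(D\psi-\lambda\psi)^-\mu .
\end{gather*}
\item For each gauge $\rho$, $\pi$-almost every curve is
$\rho$-regular.
\end{enumerate}
\end{propo}

\begin{proof}
On $\R\times\R^N$ consider the vector measure
$W\eta=\one_{(0,T)}e^{-\lambda t}\psi\,(1,F)\dd t\otimes\mu$, where
$W=(1,F)/|(1,F)|$. Its divergence is the first measure in (ii) minus
the second, and these two measures are mutually singular. Apply
Theorem \ref{smirnov}. The time component $W_0$ of $W$ is positive,
and testing $\dive(W\eta_0)=0$ with the function $t$ gives
$\int W_0\dd\eta_0=0$. Hence $\eta_0=0$, and so
$\dive(W\eta)=\int(\delta_{\sigma(0)}-\delta_{\sigma(1)})\dd\pi$.
Comparison with the formula for $|\dive(W\eta)|$ gives (ii).

Almost every $\sigma$ lies in the support of $\eta$. When $\sigma$ is
parametrized by arc length, its time component has almost everywhere
positive derivative, and therefore has an absolutely continuous
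inverse. Thus $\sigma$ is the graph of a characteristic. Integrating
$\zeta W_0$ against $\eta$ gives (i). Finally, (iii) follows from (i),
(ii) and $\int\rho\psi\dd\mu<\infty$.
\end{proof}

For two functions $f,g$ and a characteristic $\gamma:[a,b]\to\Omega$
along which $g$ is integrable, set
\[
\Delta(\gamma)=f(\gamma(a))-f(\gamma(b))-\int_a^b g(\gamma(t))\dd t .
\]
If $f\psi$, $g\psi$ and $fD\psi$ are integrable, Proposition
\ref{super} with $T=1$ and $\lambda=0$ gives
\begin{equation}\label{ibp}
\int fD\psi\dd\mu-\int g\psi\dd\mu=\int\Delta(\gamma)\dd\pi(\gamma).
\end{equation}

We also need the following form of \cite[Proposition 2.2 and Theorem
5.1]{ADS}.

\begin{theo}[Ambrosio, Di Marino, Savar\'e]\label{ads}
Let $p>1$, let $K\subset\Omega$ be compact, and let $\Sigma$ be a
Souslin set of finite positive measures on $K$. Either there is a
gauge $\rho$ with $\int\rho\dd m=\infty$ for all $m\in\Sigma$, or
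there is a probability $P$ on $\Sigma$ such that
$\int m\dd P(m)=\theta\mu$ with $\theta\in L^{p'}$.
\end{theo}

\section{The maximal transport operator and trace results}

\begin{defi}[Test-functions]
$\Y$ is the set of nonnegative, compactly supported $\psi\in L^{p'}$
such that $\psi F\in L^1$ and $D\psi$ exists and belongs to $L^{p'}$.
\end{defi}

\begin{defi}[Transport operator]
Functions $f,g\in L^p_\loc$ form a \emph{weak pair} if
\[
\int g\psi\dd\mu=\int fD\psi\dd\mu\qquad\forall\psi\in\Y .
\]
$\Tm$ is the set of weak pairs in $L^p\times L^p$.
\end{defi}

Thus $\Tm$ is a closed linear relation, and formally
$g=-F\cdot\nabla f$. It can be multivalued, for instance when $\mu$ is
a Dirac mass at a point where $F\neq0$. It is an operator as soon as
$D1$ exists (Remark \ref{single}).

\subsection{The representation theorem}

\begin{theo}\label{main}
Let Assumption \ref{H1} hold and let $f,g\in L^p_\loc$. The following
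are equivalent.
\begin{enumerate}[(1)]
\item There is a function $f^\sharp$, equal to $f$ $\mu$-almost
everywhere, such that for almost every characteristic
$\gamma:[a,b]\to\Omega$ and all $a\le t_1\le t_2\le b$,
\begin{equation}\label{mild}
f^\sharp(\gamma(t_1))-f^\sharp(\gamma(t_2))
=\int_{t_1}^{t_2}g(\gamma(t))\dd t .
\end{equation}
\item $(f,g)$ is a weak pair.
\end{enumerate}
If $F\in L^p_\loc$, they are also equivalent to:
\begin{enumerate}[(1)]
\setcounter{enumi}{2}
\item For each of the two signs there are
$\varphi_n\in C_c^\infty(\Omega)$ such that $\varphi_n\to f$ and
$(F\cdot\nabla\varphi_n+g)^\pm\to0$ in $L^p_\loc$.
\end{enumerate}
\end{theo}

The proof consists of four lemmas. The first reduces (1) to an
identity at the endpoints.

\begin{lemme}\label{glue}
Condition (1) holds if and only if $\Delta(\gamma)=0$ for almost every
characteristic $\gamma:[a,b]\to\Omega$.
\end{lemme}

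\begin{proof}
Necessity follows from (R2). Conversely, suppose that $\Delta=0$ on
$\rho$-regular characteristics, where $\rho\in L^p_\loc$ and
$\rho\ge|g|$. If $x=\gamma(s)$ for some $\rho$-regular
$\gamma:[a,b]\to\Omega$, put
\[
f^\sharp(x)=f(\gamma(a))-\int_a^s g(\gamma(t))\dd t .
\]
At all other points put $f^\sharp=f$.

Suppose that also $x=\tilde\gamma(\tilde s)$ for a $\rho$-regular
$\tilde\gamma:[\tilde a,\tilde b]\to\Omega$. Follow $\gamma$ up to
time $s$, and then $\tilde\gamma$ from time $\tilde s$ on. The result
is a $\rho$-regular characteristic or a single point, so $\Delta$
vanishes on it, as it does on $\tilde\gamma$. Hence
\[
f(\gamma(a))-\int_a^s g(\gamma)\dd t
=f(\tilde\gamma(\tilde b))+\int_{\tilde s}^{\tilde b}g(\tilde\gamma)\dd t
=f(\tilde\gamma(\tilde a))-\int_{\tilde a}^{\tilde s}g(\tilde\gamma)\dd t .
\]
So $f^\sharp$ is well defined, and it satisfies \eqref{mild}. If
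$\rho(x)<\infty$, then $\gamma_{|[a,s]}$ is regular or a single point,
and $f^\sharp(x)=f(x)$. Thus $f^\sharp=f$ almost everywhere.
\end{proof}

\begin{lemme}\label{parts}
Suppose that (1) holds. If $\psi$ is as in Proposition \ref{super} and
$fD\psi\in L^1$, then $\int g\psi\dd\mu=\int fD\psi\dd\mu$.
\end{lemme}

\begin{proof}
By Lemma \ref{glue} and Proposition \ref{super}(iii), the right-hand
side of \eqref{ibp} vanishes.
\end{proof}

\begin{lemme}\label{HB}
If $F\in L^p_\loc$, then (2) implies (3), and (3) implies (1).
\end{lemme}

\begin{proof}
Assume (2) and fix a compact set $K\subset\Omega$. In
$L^p(K)\times L^p(K)$ consider the convex cone
\[
\mathcal C=\{(\varphi_{|K},h):\ \varphi\in C_c^\infty(\Omega),\
h\ge-F\cdot\nabla\varphi\ \text{a.e. on }K\}.
\]
If $(f,g)\notin\overline{\mathcal C}$, the Hahn--Banach theorem gives
$\theta,\psi\in L^{p'}(K)$ such that
\[
\int_K(h\psi-\varphi\theta)\dd\mu\ge0\quad\text{on }\mathcal C,
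\qquad \int_K(g\psi-f\theta)\dd\mu<0 .
\]
Extend $\theta$ and $\psi$ by zero. The choice $\varphi=0$ shows that
$\psi\ge0$. The choices $\pm(\varphi,-F\cdot\nabla\varphi)$ show that
$D\psi=\theta$. Also $\psi F\in L^1$ by H\"older's inequality. So
$\psi\in\Y$, which contradicts (2). Hence
$(f,g)\in\overline{\mathcal C}$. Since
$(F\cdot\nabla\varphi+g)^-\le|h-g|$ on $K$ for
$(\varphi,h)\in\mathcal C$, exhausting $\Omega$ by compact sets gives
(3) with the sign $-$. For the other sign, apply this to $(-f,-g)$.

Now assume (3) with the sign $-$. Let $K_n$ be increasing compact sets
whose interiors cover $\Omega$. Passing to a subsequence, we may
suppose that
\[
e_n=\one_{K_n}\big(|\varphi_n-f|+(F\cdot\nabla\varphi_n+g)^-\big)
\quad\text{satisfies}\quad\|e_n\|_p\le2^{-n}.
\]
Put $\rho=|g|+\sum e_n\in L^p_\loc$, and let $\gamma:[a,b]\to\Omega$
be $\rho$-regular. For large $n$ the curve lies in $K_n$, and
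\[
\varphi_n(\gamma(a))-\varphi_n(\gamma(b))
=-\int_a^b(F\cdot\nabla\varphi_n)(\gamma)\dd t
\le\int_a^b(g+e_n)(\gamma)\dd t .
\]
The numbers $e_n(\gamma(a))$, $e_n(\gamma(b))$ and
$\int_a^be_n(\gamma)\dd t$ are terms of convergent series. Letting
$n\to\infty$ gives $\Delta(\gamma)\le0$. The other sign gives
$\Delta\ge0$ for almost every characteristic, and Lemma \ref{glue}
applies.
\end{proof}

\begin{lemme}\label{pbig}
If $p>1$, then (2) implies (1) for every Borel field $F$.
\end{lemme}

\begin{proof}
Fix a compact set $K\subset\Omega$ and $L>0$. Let $\mathcal G$ be the
set of characteristics $\gamma:[0,b]\to K$, $b>0$, of length at most
$L$, along which $g$ is integrable and for which $\Delta(\gamma)>0$.
After rescaling time, $\mathcal G$ is a Borel subset of
$(0,\infty)\times C([0,1];K)$. On this space the measure
\[
m_\gamma=\delta_{\gamma(0)}+\delta_{\gamma(b)}+\gamma_\#(\mathrm dt)
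\]
depends continuously on $\gamma$. So
$\Sigma=\{m_\gamma:\gamma\in\mathcal G\}$ is a Souslin set.

Suppose that the second alternative of Theorem \ref{ads} holds. By
measurable selection \cite[Theorem 18.1]{Ke}, there is a probability
$\pi$ on $\mathcal G$ with $\int m_\gamma\dd\pi=\theta\mu$ and
$\theta\in L^{p'}$. Define $\psi$ by
$\psi\mu=\int\gamma_\#(\mathrm dt)\dd\pi$. Then $0\le\psi\le\theta$,
$\int\psi|F|\dd\mu\le L$, and
\[
\int\psi\,F\cdot\nabla\varphi\dd\mu
=\int\big(\varphi(\gamma(b))-\varphi(\gamma(0))\big)\dd\pi
\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
So $(D\psi)\mu=\int(\delta_{\gamma(0)}-\delta_{\gamma(b)})\dd\pi$ and
$|D\psi|\le\theta$. Thus $\psi\in\Y$, and
$\int(fD\psi-g\psi)\dd\mu=\int\Delta\dd\pi>0$, contrary to (2).

Therefore, for some gauge, no element of $\mathcal G$ is regular.
Letting $K$ and $L$ vary along sequences, we find that $\Delta\le0$
for almost every characteristic. The same applies to $(-f,-g)$, and we
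conclude by Lemma \ref{glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{parts} shows that (1) implies (2). The converse is Lemma
\ref{pbig} if $p>1$ and Lemma \ref{HB} if $p=1$. Lemma \ref{HB} also
gives the assertion on (3).
\end{proof}

\begin{nb}\label{single}
If $D1$ exists and $(0,g)$ is a weak pair, Lemma \ref{parts} gives
$\int g\chi\dd\mu=0$ for all nonnegative $\chi\in C_c^\infty(\Omega)$.
So $g=0$, and $\Tm$ is an operator.
\end{nb}

\begin{nb}\label{chain}
By \eqref{mild}, the one-dimensional rules of calculus apply to weak
pairs. If $(f,g)$ is one, so is $(\beta(f),\beta'(f)g)$ for every
Lipschitz, piecewise $C^1$ function $\beta$. If in addition $f$ is
bounded and $F\in L^p_\loc$, so is
$(\chi f,\chi g-fF\cdot\nabla\chi)$ for smooth $\chi$.
\end{nb}

\begin{exa}[Assumption \ref{H1} is needed]\label{sharp}
Let $p=1$, $\Omega=\R^2$ and $s_n=1-2^{-n}$ for $n\ge0$. On the
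segment $[0,2]\times\{0\}$ put $F=(1,0)$ and $\mu=w\Hh$, where
$w=1-x_1$ for $x_1<1$ and $w=1$ for $x_1\ge1$. For $k\ge1$ let
$C_{n,k}$ be the open upper half-circle whose diameter is the interval
$[s_n,\,s_{n+1}-2^{-n-k-1}]$ of the axis. On $C_{n,k}$ let $F$ be
tangent, directed from left to right, with $|F|=2^k$, and let
$\mu=2^{-k}\Hh$. Elsewhere $F$ and $\mu$ vanish. Then $\mu$ is finite
and $\mu\{|F|>r\}\le C/r$, so $F$ is in weak $L^1$. We claim that
$f=\one_{\{x_1>1\}}$ and $g=0$ satisfy (2) but not (1).

Let $\rho$ be a gauge. Go from $(s_n,0)$ to $(s_{n+1},0)$ along
$C_{n,k}$ and then along the axis. The time integral of $\rho$ on this
path is
\[
\int_{C_{n,k}}\rho\dd\mu
+\int_{s_{n+1}-2^{-n-k-1}}^{s_{n+1}}\rho(s,0)\dd s ,
\]
which tends to $0$ as $k\to\infty$. Choose $k=k_n$ so that it is at
most $2^{-n}$. The concatenation of these paths, $n\ge1$, has finite
length and finite duration. Prolonging it along the axis at both ends
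to points where $\rho<\infty$, we get a $\rho$-regular characteristic
with $\Delta=-1$. So (1) fails.

Now let $\psi\in\Y$, and let $\pi$ be as in \eqref{ibp}. The
coordinate $x_1$ does not decrease along characteristics, and the line
$\{x_1=1\}$ is $\mu$-null. So it suffices to show that $\pi$-almost no
curve crosses this line. Above the interval $(s_n,s_{n+1})$, $F$ is
tangent to the smooth foliation by half-circles issuing from
$(s_n,0)$. Hence a characteristic can leave the axis only at a point
$(s_n,0)$, and it must then follow one arc $C_{n,k}$. Consequently, a
curve going from $\{x_1\le s_n\}$ to $\{x_1>1\}$ runs along the
segment $[s_{n+1}-\delta,s_{n+1}]\times\{0\}$ for all small
$\delta>0$. Let $A_\delta$ be the set of curves which run along this
segment, $\delta\le2^{-n-1}$. Proposition \ref{super}(i) gives
\[
\delta\,\pi(A_\delta)\le\|\psi\|_\infty\,2^{-n}\delta .
\]
Letting $\delta\to0$, we see that the curves going from
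$\{x_1\le s_n\}$ to $\{x_1>1\}$ have measure at most
$2^{-n}\|\psi\|_\infty$. These sets increase with $n$, so they are all
null. This proves (2).
\end{exa}

\subsection{Approximation by smooth functions}

In $L^1$, a condition on the divergence allows us to replace the
one-sided approximations by a single two-sided one.

\begin{theo}\label{dense}
Let $p=1$ and $F\in L^1_\loc$, and suppose that $D1$ exists. Then
$(f,g)\in\Tm$ if and only if there are $\varphi_n\in C^\infty(\Omega)$
with $\varphi_n\to f$ and $-F\cdot\nabla\varphi_n\to g$ in $L^1$.
\end{theo}

\begin{proof}
Sufficiency holds because $\Tm$ is closed and smooth pairs satisfy
\eqref{mild}. For necessity, truncation (Remark \ref{chain}) reduces
us to bounded $f$. Take a smooth partition of unity $(\chi_j)$ and a
locally finite family of open sets $V_j\Subset\Omega$ with
$\operatorname{supp}\chi_j\subset V_j$. The pairs
\[
(f_j,g_j)=(\chi_jf,\ \chi_jg-fF\cdot\nabla\chi_j)
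\]
are weak pairs with sum $(f,g)$. It is enough to show that $(f_j,g_j)$
is in the $L^1$ closure of
$\{(\varphi,-F\cdot\nabla\varphi):\varphi\in C_c^\infty(V_j)\}$, since
we can then add approximations with errors $2^{-j}\varepsilon$.

By the Hahn--Banach theorem, we must show that
$\int g_j\psi\dd\mu=\int f_j\theta\dd\mu$ whenever
$\psi,\theta\in L^\infty(V_j)$ and $D\psi=\theta$ in $V_j$. Let
$M=\|\psi\|_\infty$. Take $\chi\in C_c^\infty(V_j)$, $\chi\ge0$, equal
to $1$ near $\operatorname{supp}\chi_j$. The functions
$\psi_1=\chi(\psi+M)$ and $\psi_2=M\chi$ are bounded and nonnegative,
and $D\psi_1,D\psi_2\in L^1$ because $D1\in L^1_\loc$. As $f_j$ is
bounded, Lemma \ref{parts} applies to both. Subtracting the two
identities gives the claim.
\end{proof}

\begin{exa}[Singular divergence]
Let $\Omega=(-1,1)$, $F(x)=\operatorname{sign}x$, and let $\mu$ be the
Lebesgue measure. A characteristic on $[a,b]$ which meets $0$ must
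start there. By (R2), $(\one_{(0,1)},0)\in\Tm$. This pair is not a
limit of smooth pairs, since $\one_{(0,1)}\notin W^{1,1}(-1,1)$.
\end{exa}

\begin{exa}[Failure for every $p>1$]
In $\Omega=\R^2$ let $C_k$, $k\ge1$, be the circle with diameter
$[2^{-k},2^{1-k}]\times\{0\}$, and let $C_{-k}$ be its mirror image in
the vertical axis. Let $F$ be tangent to $C_k$, clockwise for even $k$
and anticlockwise for odd $k$. Let $|F|=1$ on the open upper halves,
and $|F|=\pi2^{-|k|-1}$ on the open lower halves, so that each lower
half takes time $1$. Elsewhere $F=0$. Put
$\mu=k^{-2}|F|^{-1}\Hh$ on $C_k$. Then $F$ is bounded, $\mu$ is
finite, and $D1=0$.

To cross two consecutive circles in the same direction, a
characteristic must use a lower half. So a characteristic on a compact
interval cannot meet both $\{x_1>0\}$ and $\{x_1\le0\}$. Therefore
$(\one_{\{x_1>0\}},0)\in\Tm$ for every $p$. On the other hand, the
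upper halves form, with their limit points, a rectifiable arc $S$. For
smooth $\varphi$ and $p>1$, H\"older's inequality gives
\[
\operatorname*{osc}_S\varphi\le\int_S|F\cdot\nabla\varphi|\dd\Hh
\le\Big(\pi\sum_{k\ge1}2^{-k}k^{2(p'-1)}\Big)^{1/p'}
\|F\cdot\nabla\varphi\|_p .
\]
So this pair is not a limit of smooth pairs in $L^p\times L^p$.
\end{exa}

\subsection{Traces}

Let Assumption \ref{H1} hold and let $(f,g)\in\Tm$. For almost every
incoming characteristic $\gamma:(a,b]\to\Omega$, the function $g$ is
integrable along $\gamma$, and \eqref{mild} holds on $(a,b]$ by (R4).
So the \emph{incoming trace}
\[
\B^-f(\gamma):=\lim_{t\downarrow a}f^\sharp(\gamma(t))
=f(\gamma(b))+\int_a^bg(\gamma(t))\dd t
\]
exists. By (R2) it does not depend on the choice of representatives,
for almost every $\gamma$.

\begin{defi}
$\Tz$ is the set of $(f,g)\in\Tm$ such that $\B^-f(\gamma)=0$ for
almost every incoming characteristic $\gamma$.
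\end{defi}

\section{Well-posedness for initial and boundary-value problems}

In this section $F\in L^p_\loc$. Then
$(\varphi,-F\cdot\nabla\varphi)\in\Tz$ for all
$\varphi\in C_c^\infty(\Omega)$.

\subsection{The absorption semigroup}

We say that $F$ has property (U) if there is a gauge $\rho$ such that
\begin{equation}\tag{U}
\begin{gathered}
\text{two $\rho$-regular characteristics on the same interval $[a,b]$}\\
\text{with the same value at $b$ coincide.}
\end{gathered}
\end{equation}
The next definition is the backward version, for a general measure, of
the maximal regular flows of \cite{ACF}.

\begin{defi}
A \emph{backward flow} consists of a Borel set $G\subset\Omega$ of
full measure and Borel maps $\tau:G\to(0,\infty]$ and $\Phi(x,t)$,
where $x\in G$ and $-\tau(x)<t\le0$. We require that $\Phi(x,0)=x$,
and that the \emph{flow line} $\Phi(x,\cdot)$ be a characteristic,
which is incoming if $\tau(x)<\infty$. We write
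\[
S(t)f(x)=f(\Phi(x,-t))\,\one_{\{t<\tau(x)\}},\qquad t\ge0 .
\]
The flow has \emph{bounded compression} if there are $M,\omega$ such
that $\int S(t)\phi\dd\mu\le Me^{\omega t}\int\phi\dd\mu$ for all
$t\ge0$ and all Borel $\phi\ge0$.
\end{defi}

\begin{theo}\label{gen}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\Tz$ is the generator of a $C_0$-semigroup in $L^p$.
\item $F$ has property (U) and a backward flow with bounded
compression.
\end{enumerate}
In this case the semigroup is $(S(t))_{t\ge0}$. If $D1$ exists and
$D1\le\lambda$, then (a) is equivalent to (U) alone, and
$\|S(t)\|\le e^{\lambda t/p}$. If (U) fails, no restriction of $\Tm$
generates a $C_0$-semigroup.
\end{theo}

We begin with three lemmas. The first derives uniqueness of curves
from existence of solutions.

\begin{lemme}\label{moment}
Suppose that for each $g\in C_c^\infty(\Omega)$ and all large integers
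$n$ there is a weak pair $(u_n,nu_n-g)$, and that $(nu_n)$ is bounded
in $L^p_\loc$. Then (U) holds.
\end{lemme}

\begin{proof}
Fix $g$. The function $\sum_n|u_n|/n$ belongs to $L^p_\loc$. By
Theorem \ref{main}, almost every characteristic
$\gamma:[0,T]\to\Omega$ therefore satisfies
$\sup_n|u_n(\gamma(0))|/n<\infty$ and, for all large $n$,
\[
e^{nT}u_n(\gamma(T))-u_n(\gamma(0))=\int_0^Te^{nt}g(\gamma(t))\dd t .
\]
Let $\gamma,\tilde\gamma$ be two such curves with
$\gamma(T)=\tilde\gamma(T)$, and let $v=g(\gamma)-g(\tilde\gamma)$.
Subtracting, we get $|\int_0^Te^{nt}v\dd t|\le Cn$. With
$V(t)=\int_t^Tv$, integration by parts shows that
$\int_0^Te^{nt}V(t)\dd t$ is bounded for $n\ge1$. A continuous
function with this property vanishes
\cite[Chapter 4, Lemma 1.1]{Pa}. Hence $g(\gamma)=g(\tilde\gamma)$ on
$[0,T]$. Now let $g$ run through a countable family that separates the
points of $\Omega$, and use (R1).
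\end{proof}

\begin{lemme}\label{flow}
Suppose that (U) holds, and that some $\psi\in L^{p'}_\loc$, positive
almost everywhere, satisfies $D\psi\le\lambda\psi$. Then there is a
backward flow such that
\begin{equation}\label{comp}
\int\psi\,S(t)\phi\dd\mu\le e^{\lambda t}\int\psi\phi\dd\mu
\qquad(t\ge0,\ \phi\ge0).
\end{equation}
\end{lemme}

\begin{proof}
Let $\rho$ be the gauge in (U). Let $\mathcal R_t$ be the Borel set of
characteristics $\gamma:[-t,0]\to\Omega$ with
$\rho(\gamma(0))+\int\rho(\gamma)\dd s<\infty$. By (U) and (R4), two
such curves ending at the same point $x$ agree on their common domain.
Let $\tau(x)$ be the supremum of their durations, with $\tau(x)=0$ if
there are none, and let $\Phi(x,\cdot)$ be their union. Evaluation at
$0$ is injective on $\mathcal R_t$. So $\tau$ and $\Phi$ are Borel, by
the Lusin--Souslin theorem \cite[Theorem 15.1]{Ke}.

Fix $T>0$, an open set $V\Subset\Omega$, and a nonnegative
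$\chi\in C_c^\infty(\Omega)$ equal to $1$ on $V$. Apply Proposition
\ref{super} to $\chi\psi$. Since $D(\chi\psi)\le\lambda\chi\psi$ on
$V$, almost every curve has $a=0$ or $\gamma(a)\notin V$. The final
points of the curves with $b=T$ are distributed according to
$e^{-\lambda T}\chi\psi\mu$. By (iii), these curves satisfy
$\gamma(T-t)=\Phi(\gamma(T),-t)$ for $0\le t<T-a$. So for almost every
$x\in V$ we have $\tau(x)>0$, and either $\tau(x)\ge T$ or the closure
of the flow line is not contained in $V$. Letting $V\uparrow\Omega$
and $T\uparrow\infty$, we obtain a backward flow.

Let $A_t$ be the set of $x$ such that $\tau(x)>t$ and
$\Phi(x,[-t,0])\subset V$. For $t<T$, a curve with $b=T$ and
$\gamma(T)\in A_t$ must have $a<T-t$. Hence (i) gives, for nonnegative
$\zeta\in C_c(0,T)$ and $\phi\in C_c(\Omega)$,
\[
e^{-\lambda T}\int_0^T\zeta(t)\int_{A_t}\psi\,S(t)\phi\dd\mu\dd t
\le\int_0^T\zeta(t)e^{-\lambda(T-t)}\dd t\int\psi\phi\dd\mu .
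\]
Letting $V\uparrow\Omega$, we get \eqref{comp} for almost every $t$.
Since $S(t)\phi(x)$ is right-continuous in $t$, Fatou's lemma gives it
for every $t$. An inequality between measures which holds on
nonnegative $\phi\in C_c(\Omega)$ holds for all Borel $\phi\ge0$.
\end{proof}

\begin{lemme}\label{resol}
Let $\lambda>0$. Suppose that a backward flow satisfies
\begin{equation}\label{fin}
\int_0^\infty e^{-\lambda t}S(t)\rho\dd t<\infty
\quad\text{almost everywhere, for every gauge }\rho .
\end{equation}
If $(f,\lambda f-g)\in\Tz$, then
$f=\int_0^\infty e^{-\lambda t}S(t)g\dd t$ almost everywhere.
\end{lemme}

\begin{proof}
By \eqref{fin}, for any given gauge and almost every $x$, the flow
line is regular on each bounded interval $(-t,0]$, $t\le\tau(x)$. So
\eqref{mild} gives
\[
f(x)=e^{-\lambda t}f^\sharp(\Phi(x,-t))
+\int_0^te^{-\lambda s}S(s)g(x)\dd s,\qquad t<\tau(x).
\]
If $\tau(x)<\infty$, the first term tends to $0$ as $t\to\tau(x)$,
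because the incoming trace vanishes. If $\tau(x)=\infty$, it tends to
$0$ along a sequence, by \eqref{fin} with $\rho=|f|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
\emph{Step 1: (b) implies (a).} We have
$\|S(t)\|^p\le Me^{\omega t}$. Fix $\lambda>\max(\omega,0)$. Then
\eqref{fin} holds by Minkowski's inequality. Let $\rho$ be the gauge
in (U), and remove from $G$ the null set where $\rho$ or the integral
in \eqref{fin} is infinite.

Let $\gamma$ be a characteristic along which $\rho$ is locally
integrable, with final point $\gamma(b)\in G$. By (U) and (R4),
$\gamma(t)=\Phi(\gamma(b),t-b)$ as long as both sides are defined. A
flow line cannot stop inside a compact subset of $\Omega$. Therefore
\begin{equation}\label{piece}
\gamma(t)=\Phi(\gamma(b),t-b)\quad\text{on the whole domain of }\gamma,
\end{equation}
and $\tau(\gamma(b))=b-a$ if $\gamma:(a,b]\to\Omega$ is incoming. In
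particular, if $x$ and $y=\Phi(x,-t)$ lie in $G$, then
$\tau(x)=t+\tau(y)$ and $\Phi(x,-t-s)=\Phi(y,-s)$. For fixed $t$,
bounded compression gives $y\in G$ for almost every $x$ with
$\tau(x)>t$. So $S$ is a semigroup. For
$\varphi\in C_c^\infty(\Omega)$ we have, almost everywhere,
\[
S(t)\varphi-\varphi=-\int_0^tS(s)(F\cdot\nabla\varphi)\dd s .
\]
This remains true for $t\ge\tau(x)$, because the flow line is then
incoming and $\varphi$ has compact support. Thus $S$ is strongly
continuous. Let $\mathcal A$ be its generator.

Let $g\in L^p$ and
$f=(\lambda-\mathcal A)^{-1}g=\int_0^\infty e^{-\lambda t}S(t)g\dd t$.
By \eqref{piece} and (R2), almost every characteristic
$\gamma:[a,b]\to\Omega$ satisfies
\[
f(\gamma(t))=e^{-\lambda(t-a)}f(\gamma(a))
+\int_a^te^{-\lambda(t-s)}g(\gamma(s))\dd s
\]
for $t=b$ and for almost every $t$. Hence $\Delta=0$ for the pair
$(f,\lambda f-g)$, which therefore lies in $\Tm$. For almost every
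incoming characteristic the same formula holds without its first term,
so $\B^-f=0$. Thus $\mathcal A\subset\Tz$. Lemma \ref{resol} gives the
reverse inclusion.

\emph{Step 2: generation implies (U).} If a restriction of $\Tm$ is a
generator, its resolvent at $n$ has norm at most $C/n$ for large $n$,
and Lemma \ref{moment} applies. This also proves the last assertion of
the theorem.

\emph{Step 3: (a) implies (b).} Let $U$ be the semigroup generated by
$\Tz$. Put $\beta(s)=\sqrt{s^2+\varepsilon^2}-\varepsilon$, and let
$f$ be in the domain of $\Tz$. The function $v(t)=\beta(U(t)f)$ is
$C^1$ with values in $L^p$. By Remark \ref{chain} it takes values in
the domain of $\Tz$ and satisfies $v'=\Tz v$. So $v(t)=U(t)\beta(f)$.
Letting $\varepsilon\to0$ and using density, we get
$U(t)|f|=|U(t)f|$ for all $f\in L^p$. Thus $U$ is positive.

Let $\lambda>0$ exceed the growth bound of $U$, and let
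$R=(\lambda-\Tz)^{-1}$. Take $\phi_0\in L^{p'}$ with $\phi_0>0$, and
put $\psi=R^*\phi_0\in L^{p'}$. Since $R$ is positive and injective,
$\psi>0$ almost everywhere. For $\varphi\in C_c^\infty(\Omega)$ we
have
$\int\psi(\lambda\varphi+F\cdot\nabla\varphi)\dd\mu=\int\phi_0\varphi\dd\mu$.
This means that $D\psi=\lambda\psi-\phi_0\le\lambda\psi$. By Step 2
and Lemma \ref{flow}, there is a backward flow satisfying
\eqref{comp}. As $\psi\rho\in L^1$ for each gauge $\rho$, condition
\eqref{fin} holds with any $\lambda'>\lambda$ in place of $\lambda$.

By Lemma \ref{resol}, for $g,\zeta\in C_c(\Omega)$ the
right-continuous functions $t\mapsto\int\zeta\,U(t)g\dd\mu$ and
$t\mapsto\int\zeta\,S(t)g\dd\mu$ have the same Laplace transform. So
$U(t)g=S(t)g$. Taking $g=\phi^{1/p}$, with $0\le\phi\in C_c(\Omega)$,
we get $\int S(t)\phi\dd\mu\le\|U(t)\|^p\int\phi\dd\mu$. The flow thus
has bounded compression.

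Finally, if $D1\le\lambda$, Lemma \ref{flow} with $\psi=1$ shows that
(U) implies (b), with $M=1$ and $\omega=\lambda$.
\end{proof}

\begin{nb}\label{osgood}
For any $\mu$, Osgood's lemma gives (U) for $F$ and $-F$ if
\[
|F(x)-F(y)|\le(\rho(x)+\rho(y))\,\kappa(|x-y|)
\]
for $x,y$ outside a $\mu$-null set. Here $\rho\in L^p_\loc$, and
$\kappa$ is a nondecreasing modulus of continuity with
$\int_0^1\mathrm dr/\kappa(r)=\infty$. Inequalities of this type are
the basis of \cite{CD}. The next result requires no such inequality.
\end{nb}

\begin{propo}\label{renorm}
Let $p=1$ and $D1=0$. Suppose that $D(w^2)=2wDw$ whenever $w$ and $Dw$
belong to $L^\infty$. Then $F$ and $-F$ have property (U).
\end{propo}

\begin{proof}
If $w,Dw\in L^\infty$ and $\psi\in\Y$, polarization gives
$D(w\psi)=wD\psi+\psi Dw$. The left-hand side has integral zero, so
$(w,-Dw)$ is a weak pair.

For $\varphi\in C_c^\infty(\Omega)$, the condition $D1=0$ gives
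$\int\operatorname{sign}(\varphi)F\cdot\nabla\varphi\dd\mu=0$, by
smooth approximation of $|\varphi|$. Hence
$\|n\varphi-F\cdot\nabla\varphi\|_1\ge n\|\varphi\|_1$. Given
$g\in C_c^\infty(\Omega)$, the Hahn--Banach theorem therefore provides
$u_n$ with $\|u_n\|_\infty\le\|g\|_\infty/n$ and
\[
\int u_n(n\varphi-F\cdot\nabla\varphi)\dd\mu=\int g\varphi\dd\mu
\qquad\forall\varphi\in C_c^\infty(\Omega).
\]
This means that $-Du_n=nu_n-g$, and Lemma \ref{moment} applies. The
hypotheses are unchanged when $F$ is replaced by $-F$.
\end{proof}

Ambrosio \cite[Theorem 3.5]{Am} proved the chain rule
$D\beta(w)=\beta'(w)Dw$, for $\beta\in C^1$, bounded $w$ and
$Dw\in L^1_\loc$, when $\mu$ is the Lebesgue measure and $F=(1,b)$
with $b\in L^1_\loc(\R;BV_\loc)$ divergence-free. This includes
autonomous $BV_\loc$ fields. Proposition \ref{renorm} applies to all
these fields.

\begin{cor}\label{BV}
Let $b\in L^1_\loc([0,\infty);BV_\loc(\R^d;\R^d))$ be divergence-free.
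There are a nonnegative Borel function $\rho\in L^1(\R^{1+d})$ and a
null set $Z\subset\R^d$ with the following property. For every
$x\notin Z$ and $T>0$, at most one solution of
$\dot\gamma=b(t,\gamma)$, $\gamma(0)=x$, satisfies
$\int_0^T\rho(t,\gamma(t))\dd t<\infty$.
\end{cor}

\begin{proof}
Put $b=0$ for $t<0$ and $F=(1,b)$. Let $\rho$ be the gauge in (U) for
$-F$, and let $Z=\{x:\int_{-1}^0\rho(t,x)\dd t=\infty\}$. Extend two
solutions by the constant $x$ for $t<0$. By (R4) their graphs are
regular on $[s,t]$ for almost all $s\in(-1,0)$ and $t\in(0,T)$. They
agree at time $s$, so they coincide.
\end{proof}

By Fubini's theorem, almost every trajectory of a regular Lagrangian
flow satisfies this integrability condition.

\subsection{Green's formula}

To view traces as functions on $\partial\Omega$, we suppose as in
\cite{ABL} that $F$ and $\mu$ are given on the whole space. The open
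set $\Omega$ remains arbitrary.

\begin{hyp}\label{H2}
We have $p=1$. On $\R^N$, $D1=0$, both $F$ and $-F$ have property (U),
and $|F(x)|\le(1+|x|)(C+\rho_0(x))$ with $\rho_0\in L^1(\R^N,\mu)$.
\end{hyp}

This covers the setting of \cite{ABL}. Subject to the conditions on
growth and divergence, it also covers the fields of Remark
\ref{osgood} and $BV$ fields.

\begin{lemme}
There are a Borel set $G\subset\R^N$ of full measure and a Borel flow
$\Phi:G\times\R\to G$ which preserves $\mu$. Its trajectories are
characteristics, and almost every characteristic is a piece of a
trajectory.
\end{lemme}

\begin{proof}
Let $\rho\ge\rho_0$ be a gauge as in (U) for both $F$ and $-F$. Let
$\mathcal R$ be the set of characteristics defined on $\R$ along which
$\rho$ is locally integrable. Suppose that
$\gamma,\tilde\gamma\in\mathcal R$ agree at $0$. The curve equal to
$\gamma$ for $t\le0$ and to $\tilde\gamma$ for $t\ge0$ belongs to
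$\mathcal R$. It coincides with $\tilde\gamma$ by (U) for $F$, and
with $\gamma$ by (U) for $-F$. So evaluation at $0$ is injective on
$\mathcal R$. Its image $G$ is Borel, and its inverse defines a Borel
flow $\Phi$ on $G$.

Apply Lemma \ref{flow} on $\R^N$ to $F$ and $-F$, with $\psi=1$ and
$\lambda=0$. By \eqref{comp}, $\rho$ is integrable on bounded time
intervals along almost every flow line. Gronwall's lemma then gives
$\tau=\infty$. So $G$ has full measure, and
$\Phi(\cdot,t)_\#\mu\le\mu$ for all $t\in\R$. Equality follows because
$\Phi(\cdot,-t)$ is the inverse of $\Phi(\cdot,t)$. The last assertion
is \eqref{piece}.
\end{proof}

For $x\in G$ let $\tau_\pm(x)=\inf\{s>0:\Phi(x,\pm s)\notin\Omega\}$,
and put
\[
\Gamma_\pm=\{y\in G\cap\partial\Omega:\tau_\mp(y)>0\},\qquad
\Omega_\pm=\{x\in G\cap\Omega:\tau_\pm(x)<\infty\}.
\]
For $x\in\Omega_-$ let $y(x)=\Phi(x,-\tau_-(x))\in\Gamma_-$. These
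sets and maps are Borel.

\begin{propo}
There are unique Borel measures $\mu_\pm$ on $\Gamma_\pm$ such that,
for all Borel $\phi\ge0$,
\begin{equation}\label{integ}
\int_{\Omega_\pm}\phi\dd\mu
=\int_{\Gamma_\pm}\int_0^{\tau_\mp(y)}\phi(\Phi(y,\mp s))\dd s\dd\mu_\pm(y).
\end{equation}
The map $y\mapsto\Phi(y,\tau_+(y))$ carries $\mu_-$ on
$\{\tau_+<\infty\}$ to $\mu_+$ on $\{\tau_-<\infty\}$.
\end{propo}

\begin{proof}
For $x\in\Omega_-$ put $I_x=(-\tau_-(x),\tau_+(x))$,
$\ell(x)=\min(1,|I_x|)$ and
$k(x)=\one_{\{\tau_-(x)<\ell(x)\}}/\ell(x)$. Then
$\int_{I_x}k(\Phi(x,s))\dd s=1$. Let $\mu_-$ be the image of
$k\mu_{|\Omega_-}$ under $x\mapsto y(x)$. The map
$(x,s)\mapsto(\Phi(x,s),-s)$ preserves both $\mu\otimes\mathrm ds$ and
the set $\{x\in\Omega_-,\ s\in I_x\}$. So the right-hand side of
\eqref{integ} equals
\[
\int_{\Omega_-}k(x)\int_{I_x}\phi(\Phi(x,s))\dd s\dd\mu
=\int_{\Omega_-}\phi(x)\int_{I_x}k(\Phi(x,s))\dd s\dd\mu
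=\int_{\Omega_-}\phi\dd\mu .
\]
The choice $\phi(x)=k(x)\one_E(y(x))$ gives uniqueness. The
construction of $\mu_+$ is symmetric. For the last assertion, apply
both formulas to $\phi(x)=\one_E(y(x))/|I_x|$ on
$\Omega_-\cap\Omega_+$.
\end{proof}

By \eqref{integ}, each gauge is integrable along the trajectory in
$\Omega$ attached to $\mu_\pm$-almost every $y\in\Gamma_\pm$. So, by
Theorem \ref{main}, every $f$ in the domain of $\Tm$ has traces
\[
\B^\pm f(y)=\lim_{s\downarrow0}f^\sharp(\Phi(y,\mp s))
\qquad\text{for $\mu_\pm$-almost every }y\in\Gamma_\pm .
\]
They are measurable, being limits of averages of $f$ along
trajectories.

\begin{theo}\label{green}
Let Assumption \ref{H2} hold.
\begin{enumerate}[(i)]
\item If $f$ is in the domain of $\Tm$ and $\B^-f\in L^1(\mu_-)$, then
$\B^+f\in L^1(\mu_+)$ and
\[
\int_\Omega\Tm f\dd\mu
=\int_{\Gamma_-}\B^-f\dd\mu_--\int_{\Gamma_+}\B^+f\dd\mu_+ .
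\]
\item Let $\lambda>0$, $g\in L^1(\Omega)$ and $u\in L^1(\mu_-)$. The
problem $(\lambda-\Tm)f=g$, $\B^-f=u$ has exactly one solution, namely
\[
f(x)=\int_0^{\tau_-(x)}e^{-\lambda t}g(\Phi(x,-t))\dd t
+\one_{\Omega_-}(x)\,e^{-\lambda\tau_-(x)}u(y(x)).
\]
It satisfies
$\lambda\|f\|_1+\|\B^+f\|_{L^1(\mu_+)}\le\|g\|_1+\|u\|_{L^1(\mu_-)}$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Put $h=\Tm f$. For almost every $y\in\Gamma_-$, \eqref{mild} gives
\[
\int_0^{\tau_+(y)}h(\Phi(y,s))\dd s=\B^-f(y)-\B^+f(\Phi(y,\tau_+(y))).
\]
When $\tau_+(y)=\infty$ the last term is $0$, since $f^\sharp$ is
integrable along the trajectory. In the same way,
$\int_0^\infty h(\Phi(z,-s))\dd s=-\B^+f(z)$ for almost every
$z\in\Gamma_+$ with $\tau_-(z)=\infty$. With the preceding
proposition, these identities show that $\B^+f\in L^1(\mu_+)$ and that
the integral of $h$ over $\Omega_-\cup\Omega_+$ has the stated value.
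The remaining set
$\Omega_\infty=(G\cap\Omega)\setminus(\Omega_-\cup\Omega_+)$ is
invariant. Hence
\[
\int_{\Omega_\infty}h\dd\mu
=\int_{\Omega_\infty}\int_0^1h(\Phi(x,s))\dd s\dd\mu
=\int_{\Omega_\infty}\big(f-f(\Phi(\cdot,1))\big)\dd\mu=0 .
\]

(ii) The given $f$ is integrable, by the invariance of $\mu$ and
\eqref{integ}. Almost every characteristic in $\Omega$ is a piece of a
trajectory, and along it $v=f\circ\gamma$ solves
$\dot v=g(\gamma)-\lambda v$. By Theorem \ref{main},
$(\lambda-\Tm)f=g$. The formula also gives $\B^-f=u$. For any solution
$f$, apply (i) to $|f|$, using Remark \ref{chain}. We obtain
\[
\lambda\|f\|_1+\|\B^+f\|_{L^1(\mu_+)}
=\|u\|_{L^1(\mu_-)}+\int_\Omega g\operatorname{sign}f\dd\mu .
\]
This gives the estimate and, by linearity, uniqueness.
\end{proof}

\section*{Appendix: On the choice of test-functions}

We first check that Theorem \ref{main} contains the representation of
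\cite{ABL}. Let $F$ be Lipschitz on $\R^N$, with a flow $\Phi$ that
preserves $\mu$. Condition (1) of \cite[Theorem 3.6]{ABL} asks that
\eqref{mild} hold along $\Phi(x,\cdot)$, on the interval
$(-\tau_-(x),\tau_+(x))$, for all $x$ outside a null set $Z$. Every
characteristic is a piece of a trajectory, so this implies our
condition (1), with $\rho=\infty\cdot\one_Z$. Conversely, by
invariance and Fubini's theorem, any gauge is locally integrable along
the trajectory of almost every point. By (R4), our condition (1)
implies theirs. The two mild formulations thus agree, and so the two
maximal operators coincide.

For rough fields, $\Y$ cannot be replaced by $C_c^\infty(\Omega)$.
Take two externally tangent circles in the plane, with $\mu$ the
length measure on their union. Let $F$ be the unit tangent field,
oriented so that its two values at the contact point agree. Then
$D1=0$. The indicator $f$ of one circle satisfies
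$\int fF\cdot\nabla\varphi\dd\mu=0$ for all smooth $\varphi$. However,
for every gauge some regular characteristic passes from one circle to
the other, so $(f,0)$ does not satisfy (1). In this example (U) fails,
and no restriction of $\Tm$ is a generator. Theorem \ref{main} still
applies, and so does Theorem \ref{dense}.

\end{document}
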